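\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Scattering by mean curvature]{Scattering by mean curvature and optimal bounds for radiationless sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how large a radiationless source can be at a strongly curved point of the boundary of its support. For an $\alpha$-H\"older source and a boundary close to a round paraboloid of curvature $K$, Bl{\aa}sten and Liu obtained a bound decaying more slowly than $K^{-\alpha/2}$. They expected that high mean curvature alone should suffice.

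We prove the optimal bound $K^{-\alpha}$ and answer the mean curvature question in every dimension. High mean curvature at a single point does not force the intensity to be small. Mean curvature at least $K$ within distance $K^{-\sigma}$ of the point does so, as $K\to\infty$, exactly when $\sigma<1/(1-\min(\alpha,1/2))$. No smoothness of the support is needed. The main tool is a one-sided Hessian estimate for the no-sign obstacle problem which is uniform near singular points. We give applications to non-scattering waves, transmission eigenfunctions and the inverse source problem.
\end{abstract}

\maketitle

\section{Introduction}

A time-harmonic source may oscillate without sending any wave to infinity, and an inhomogeneous medium may let a particular incident wave pass undisturbed. Both kinds of invisibility restrict the shape of the object. Corners scatter \cite{BPS}, and a H\"older continuous radiationless source vanishes at the corners and edges of its support \cite{B}. This article concerns the quantitative form of that principle, in which a corner is replaced by a point of high curvature.

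The first such result is due to Bl{\aa}sten and Liu \cite[Theorem 3.6]{BL}. Suppose that $\chi_\Omega\varphi$ is radiationless, that $\norm{\varphi}_{C^\alpha}\le1$, and that at the scale $1/K$ around $p$ the boundary is the paraboloid $x_n=K|x'|^2$ up to a relative error $O(K^{-\mu})$. By testing against exponential harmonic functions they showed that
\begin{equation}\label{BL}
|\varphi(p)|\le C(\ln K)^{(n+3)/2}K^{-\min(\alpha,\mu)/2}.
\end{equation}
Bounds of the same type have since been proved for elastic waves \cite{DFL}. In \cite[Remark 3.3]{BL} it is conjectured that the geometric hypothesis can be reduced to high mean curvature.

Another line of research treats $\partial\Omega$ as a free boundary. Cakoni and Vogelius \cite{CV} showed that a non-scattering Lipschitz inhomogeneity with smooth contrast is smooth wherever the contrast and the incident wave do not vanish. Salo and Shahgholian \cite{SS}, using \cite{CKS,ALS}, removed the Lipschitz assumption: near such a point, either the boundary is regular or the exterior is thin. See \cite{KSS} for a recent survey. The estimates behind this dichotomy degenerate as the exterior becomes thin. For nonnegative solutions in the plane there are one-sided curvature bounds by Schaeffer \cite{Sch} and by Gustafsson and Sakai \cite{GS1}, with partial progress in higher dimensions in \cite{GS2}. The fields in scattering theory, however, have no sign.

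We replace the right-hand side of \eqref{BL} by $CK^{-\alpha}$, which is optimal. We then obtain the same bound when only the mean curvature is at least $K$ within distance $1/K$ of $p$. More generally, we estimate $\varphi(p)$ when the curvature persists over a distance $\ell\le1/K$, and we find how short $\ell$ may be. Some condition on $\ell$ is necessary, because the pointwise reading of the conjecture turns out to be false.

The proof builds on several ideas from free boundary theory. One-sided bounds for second derivatives go back to Caffarelli \cite{Caf}. Lemma~\ref{empty} is modelled on the decay of the contact set found by Andersson, Lindgren and Shahgholian \cite{ALS}. Where the exterior is thin we linearize, as Figalli and Serra \cite{FS} do for the classical obstacle problem. This leads to a thin obstacle problem without a sign condition, which Jeon and Shahgholian \cite{JS} singled out as lacking a theory. Our main new observation is that, in every dimension, this problem has no homogeneous solution of degree strictly between $2$ and $5/2$.

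Section~\ref{sec:main} states the results on sources. Section~\ref{sec:fb} contains the free boundary analysis, and Section~\ref{sec:proofs} completes the proofs. Section~\ref{sec:medium} treats media and transmission eigenfunctions, and Section~\ref{sec:inverse} the inverse problem.

\section{Radiation from sources with high mean curvature}\label{sec:main}

\subsection{Active sources and $(K,\ell)$-points}

Throughout, $n\ge2$, $k>0$ and $0<\alpha<1$. Let $\Omega\subset\R^n$ be an open set of diameter at most $D$, and let $G$ be the unbounded component of $\R^n\setminus\overline\Omega$. For a complex-valued $\varphi\in C^\alpha(\overline\Omega)$, let $u$ be the outgoing solution of
\[
(\Delta+k^2)u=\chi_\Omega\varphi .
\]
The source is \emph{radiationless} if the far-field pattern of $u$ is zero. Rellich's lemma, unique continuation and the integral representation of $u$ then give
\begin{equation}\label{rellich}
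u=0\ \text{ on }\overline G,\qquad \norm{u}_{C^1(\R^n)}\le C(n,k,D)\norm{\varphi}_{L^\infty(\Omega)}.
\end{equation}
By mean curvature we mean the sum of the principal curvatures, with the sign that makes it positive for a ball.

\begin{definition}
Let $0<\ell\le1/K$. We call $p\in\partial\Omega$ a \emph{$(K,\ell)$-point} if there is an open set $U\supset\Omega\cap B(p,\ell)$ with $p\in\partial U$ such that, within $B(p,\ell)$, the set $U$ has a $C^2$ boundary of mean curvature at least $K$.
\end{definition}

The basic case is $U=\Omega$. The individual principal curvatures may have either sign and any size. The admissible $K$-curvature points of \cite[Definition 3.1]{BL} are $(cK,1/K)$-points, with $U$ a paraboloid. The only property of admissible points with parameters $L,M,\mu$ that we use is the following. After a rigid motion, $p=0$ and $\Omega$ coincides in $\{|x'|<1/K,\ |x_n|<1/K\}$ with $\{x_n>\omega(x')\}$, where $\omega\ge0$ is continuous and
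\begin{equation}\label{adm}
\bigl|\omega(x')-K|x'|^2\bigr|\le LK^{1-\mu}|x'|^2 .
\end{equation}

At general $(K,\ell)$-points we require that $\Omega$ has no cavity near $p$, that is,
\begin{equation}\label{ext}
B(p,r_0)\setminus\Omega\subset\overline G .
\end{equation}
This holds for all $r_0$ if $\Omega$ is the interior of its closure and $\R^n\setminus\overline\Omega$ is connected.

\subsection{Geometric structure of radiationless sources at $(K,\ell)$-points}

\begin{theorem}\label{main}
Let $0<\beta\le\alpha$ and $\beta<1/2$. If $\chi_\Omega\varphi$ is radiationless and $p$ is a $(K,\ell)$-point satisfying \eqref{ext}, then
\begin{equation}\label{mainest}
|\varphi(p)|\le C\,\ell^\alpha(K\ell)^{-\alpha/\beta}\,\norm{\varphi}_{C^\alpha(\overline\Omega)},
\end{equation}
where $C=C(n,\alpha,\beta,k,D,r_0)$. In particular $|\varphi(p)|\le CK^{-\alpha}\norm{\varphi}_{C^\alpha(\overline\Omega)}$ when $\ell=1/K$. If $n=2$ and $\alpha>1/2$, then \eqref{mainest} also holds with $\beta=1/2$.
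\end{theorem}

At admissible points cavities do no harm, so \eqref{BL} improves under its original hypotheses.

\begin{theorem}\label{admthm}
If $\chi_\Omega\varphi$ is radiationless and $p\in\overline G$ is an admissible $K$-curvature point with parameters $L,M,\mu$, then
\[
|\varphi(p)|\le C(n,\alpha,k,D,L,\mu)\,K^{-\alpha}\norm{\varphi}_{C^\alpha(\overline\Omega)} .
\]
\end{theorem}

\begin{theorem}\label{sharp}
Put $\beta_*=\min(\alpha,1/2)$. There are $c,D>0$, depending only on $n,\alpha,k$, with the following property. Whenever $\ell\le1$ and $K\ell\le1/4$, there is a smooth domain $\Omega$ with connected exterior and diameter at most $D$, a point $p\in\partial\Omega$ such that $\partial\Omega\cap B(p,\ell)$ has mean curvature at least $K$, and a nonzero radiationless source $\chi_\Omega\varphi$ with
\[
|\varphi(p)|\ge c\min\bigl(1,\ \ell^\alpha(K\ell)^{-\alpha/\beta_*}\bigr)\norm{\varphi}_{C^\alpha(\overline\Omega)} .
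\]
The rate $K^{-\alpha}$ in Theorem~\ref{admthm} is also attained.
\end{theorem}

Taking $\ell=K^{-\sigma}$ in Theorems~\ref{main} and~\ref{sharp} gives the answer to the mean curvature question.

\begin{corollary}
Let $\mathcal M(K,\ell)$ be the supremum of $|\varphi(p)|/\norm{\varphi}_{C^\alpha}$ over the configurations of Theorem~\ref{main}, with $D$ fixed and large. For $\sigma\ge1$,
\[
\lim_{K\to\infty}\mathcal M(K,K^{-\sigma})=0\quad\text{if and only if}\quad\sigma<\frac1{1-\min(\alpha,1/2)} .
\]
In particular, high mean curvature at the single point $p$ does not force $\varphi(p)$ to be small.
\end{corollary}

\begin{remark}
Together with the trivial bound $\mathcal M\le1$, these theorems determine $\mathcal M(K,\ell)$ up to constants when $\alpha<1/2$, when $n=2$ and $\alpha>1/2$, and for all $n$ and $\alpha$ when $K\ell$ is bounded below. In the remaining cases our upper and lower bounds differ by a factor $C_\eps(K\ell)^{-\eps}$, with $\eps>0$ arbitrary. We have not closed this gap.
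\end{remark}

\section{One-sided estimates for the no-sign obstacle problem}\label{sec:fb}

We write $B_r=B(0,r)$, $\Pi=\{x_n=0\}$ and $\norm{v}_r=(|B_r|^{-1}\int_{B_r}v^2)^{1/2}$. The operators $\nabla'$ and $\Delta'$ act in $x'\in\R^{n-1}$. Unless stated otherwise, $0<\beta\le\alpha$ and $\beta<1/2$. We pass to subsequences without comment.

\begin{definition}
A real function $u$ is a \emph{solution} in a ball $B$ if
\[
\Delta u=f\chi_{B\setminus\Lambda}\ \text{ in }B,\qquad u=0\ \text{ on }B\cap\Lambda,
\]
where $0<f\in C^\alpha(B)$ and $\Lambda$ is the closure of an open set. It is \emph{normalized} if it is a compactly supported function on $\R^n$, it is a solution in $B_4$, and
\[
0\in\Lambda,\qquad f(0)=1,\qquad [f]_\alpha\le\tfrac18,\qquad |\Delta u|\le A(1+|x|^\alpha)\ \text{ in }\R^n .
\]
\end{definition}

Solutions belong to $W^{2,q}_{\loc}$ for all $q<\infty$, and $\nabla u=0$ and $D^2u=0$ almost everywhere on $\Lambda$. Constants in this section depend only on $n,\alpha,\beta,A$. Our goal is the following pair of estimates.

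\begin{proposition}\label{hess}
A normalized solution satisfies $D^2u(x)\le(1+C|x|^\beta)I$ for $x\in B_1\setminus\Lambda$. If $n=2$, $\alpha>1/2$ and $\Lambda$ is connected and unbounded, then $\beta=1/2$ is allowed.
\end{proposition}

\begin{proposition}\label{curv}
In the situation of Proposition~\ref{hess}, if the origin is a $(K,\ell)$-point of $B_4\setminus\Lambda$, then $K\ell\le C\ell^\beta$.
\end{proposition}

We shall quote two theorems.
\begin{itemize}
\item[(A)] \cite[Theorem II and \S4]{CKS}. Let $O\subset\R^n$ be open, $\Delta u=\chi_O$ in $\R^n$, $u=|\nabla u|=0$ outside $O$, and $|u|\le C(1+|x|^2)$. Then $\partial O$ has measure zero. If $\R^n\setminus O$ has interior points, then $u$ is nonnegative and convex.
\item[(B)] \cite{AC}. If $V$ minimizes the Dirichlet integral in $B_1\cap\{x_n>0\}$ among functions that are nonnegative on $\Pi$ and equal $V$ on $\partial B_1$, then $V$ is $C^{1,1/2}$ in $B_{1/2}\cap\{x_n\ge0\}$.
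\end{itemize}

\subsection{Compactness and global limits}

For $v\in H^2_{\loc}$, $\zeta\in C_c^\infty$ and a unit vector $e$, integration by parts gives
\begin{equation}\label{I}
\int\zeta\,\partial_e^2v\,\Delta v=\int\zeta|\nabla\partial_ev|^2+\int\Bigl(\partial_ev\,\nabla\partial_e\zeta\cdot\nabla v-\tfrac12\Delta\zeta\,(\partial_ev)^2-\tfrac12\partial_e^2\zeta\,|\nabla v|^2\Bigr).
\end{equation}

\begin{lemma}\label{compact}
Let $v_j\in H^2_{\loc}(B)$. If $v_j$ and $\nabla'v_j$ are bounded in $H^1_{\loc}$ and $\Delta v_j$ is bounded in $L^1_{\loc}$, then a subsequence converges in $H^1_{\loc}$.
\end{lemma}

\begin{proof}
Only $g_j=\zeta\partial_nv_j$, with $\zeta$ a cutoff, needs attention. Since $\partial_n^2=\Delta-\Delta'$, the sequence $\partial_ng_j$ is bounded in $L^1$, while $\nabla'g_j$ is bounded in $L^2$. So $g_j$ is precompact in $L^1$. Put $q=2n/(n-1)$. Applying the Loomis--Whitney inequality to the bounds $|g|\le\int|\partial_ng|\,dx_n$ and $|g|^{1+q/2}\le C\int|g|^{q/2}|\partial_ig|\,dx_i$, $i<n$, gives the anisotropic Sobolev inequality
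\[
\norm{g}_{L^q}^n\le C\norm{\partial_ng}_{L^1}\prod_{i<n}\norm{\partial_ig}_{L^2}.
\]
As $q>2$, the sequence $g_j$ is precompact in $L^2$.
\end{proof}

\begin{lemma}\label{empty}
For $0<\lambda\le1$ there is $\eps_0(n,\lambda)>0$ with the following property. Let $\mathcal L=\tr(SD^2)+b(x)\cdot\nabla+c$, where $S$ and $c$ are constant, $S$ is symmetric, $\lambda|\xi'|^2\le S\xi\cdot\xi\le|\xi|^2$, and $|b|,|\nabla b|,|c|\le1$ in $B_1$. If $u$ is a solution in $B_1$ and $P\in C^2(B_1)$ satisfies
\[
\Delta P=f,\qquad\mathcal LP\le-\eta<0,\qquad\norm{u-P}_{H^1(B_1)}\le\eps_0\eta,
\]
then $0\notin\Lambda$.
\end{lemma}

\begin{proof}
Since $\mathcal Lu=0$ a.e.\ on $\Lambda$, the function $v=u-P$ satisfies
\begin{equation}\label{star}
g:=-\Delta v\ge0,\qquad\mathcal Lv\ge\eta\ \text{ a.e.\ on }\{g>0\},
\end{equation}
with $g=f\chi_\Lambda$. For any $v$ satisfying \eqref{star} and any cutoff $\zeta\ge0$ we have $\eta\int\zeta g\le-\int\zeta\,\mathcal Lv\,\Delta v$. Use \eqref{I} along the eigenvectors of $S$, and integrate the lower order terms by parts. This gives
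\begin{equation}\label{E}
\eta\int\zeta g+\lambda\int\zeta|\nabla\nabla'v|^2\le C_\zeta N^2,\qquad N=\norm{v}_{H^1(B_1)} .
\end{equation}

We claim that if $N/\eta$ is small, then there is a harmonic $h$ with $\norm{h}_{H^1(B_1)}\le N$ such that $\tilde v(x)=4(v-h)(x/2)$ satisfies $\norm{\tilde v}_{H^1(B_1)}\le N/2$. Otherwise there are counterexamples $v_j$ with $N_j=1$ and $\eta_j\to\infty$. By \eqref{E} and Lemma~\ref{compact} they converge in $H^1(B_{1/2})$ to a function harmonic in $B_1$, and this function serves as $h$ for large $j$.

The function $\tilde v$ satisfies \eqref{star} with the density $g(x/2)$, a rescaled operator of the same class, and $\eta-CN$ in place of $\eta$. If $N/\eta$ is small enough we can therefore iterate indefinitely, and the successive values of $\eta$ stay above half the initial one. It follows that $g(2^{-i}x)\to0$ as a distribution, so $0$ is not an interior point of $\Lambda$. After decreasing $\eps_0$ the argument applies in every ball $B(z,1/2)$ with $|z|<1/2$. Thus $\Lambda$ has no interior point in $B_{1/2}$, and hence $0\notin\Lambda$.
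\end{proof}

\begin{lemma}\label{growth}
\textup{(i)} If $u$ has compact support and $|\Delta u|\le A(1+|x|^\alpha)$, then $\norm{u-h}_{C^{1,\alpha}(B_4)}\le CA$ for a harmonic polynomial $h$ of degree at most two.

\textup{(ii)} If $u$ is normalized, then $|u(x)|\le C|x-z|^2$ for $z\in\Lambda\cap B_2$ and $|x-z|<4$. Moreover $|D^2u|\le C$ in $B_1\setminus\Lambda$.
\end{lemma}

\begin{proof}
(i) The function $u$ is the Newtonian potential of $\Delta u$. The contribution of $B_8$ is bounded in $C^{1,\alpha}(B_4)$. The rest is harmonic in $B_8$, and its third derivatives in $B_4$ are at most $CA\int_{|y|>8}|y|^{\alpha-n-1}dy$. Let $h$ be its Taylor polynomial.

(ii) Apply (i) to $\tilde u=r^{-2}u(z+r\,\cdot)$ with $r\le1$. Since $\tilde u$ and $\nabla\tilde u$ vanish at $0$, the affine part of $h$ is bounded. Let $-\tau$ be the least eigenvalue of $D^2h$, with unit eigenvector $e$. Choose $P_0$, bounded in $C^2(B_1)$, with $\Delta P_0=f(z+r\,\cdot)$. Lemma~\ref{empty} with $P=h+P_0$ and $\mathcal L=\frac12(\Delta+\partial_e^2)$ shows that $\tau\le C$. As $D^2h$ is trace-free, $h$ is bounded in $B_4$, and so is $\tilde u$. The Hessian bound follows from interior Schauder estimates.
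\end{proof}

\begin{lemma}\label{global}
Let $u_j$ be solutions in $B_{R_j}$, $R_j\to\infty$, with $0\in\Lambda_j$, $f_j(0)=1$, $[f_j]_\alpha\to0$ and $|u_j|\le C|x|^2$. Then a subsequence converges in $C^1_{\loc}$ to a convex function $u_0\ge0$. With $Z=\{u_0=0\}$ we have $\Delta u_0=\chi_{\R^n\setminus Z}$, the convergence is locally $C^2$ off $Z$, and $|B_R\cap Z\setminus\Lambda_j|\to0$ for each $R$. If $Z$ has empty interior, then $u_0$ is a quadratic form.
\end{lemma}

\begin{proof}
A subsequence converges in $C^1_{\loc}$ and weakly in $H^2_{\loc}$. Compact subsets of $O=\{|u_0|+|\nabla u_0|>0\}$ eventually miss $\Lambda_j$, and $D^2u_0=0$ a.e.\ outside $O$. Hence $\Delta u_0=\chi_O$. By (A) and Liouville's theorem, $u_0$ is convex or a quadratic form. If a quadratic form $u_0$ had a negative eigenvalue, we could choose a positive definite $S\le I$ with $\tr(SD^2u_0)<0$. Lemma~\ref{empty}, with $P=u_0+o(1)$ in $C^2(B_1)$, would then give $0\notin\Lambda_j$. So $u_0$ is convex in all cases, and $O=\{u_0>0\}$. The remaining claims follow from Schauder estimates and the weak convergence $\Delta u_j\rightharpoonup\chi_O$.
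\end{proof}

In Lemma~\ref{global} we have $0\le D^2u_0\le I$. Consequently every normalized solution satisfies
\begin{equation}\label{bdry}
\limsup_{x\to z,\ x\notin\Lambda}\lambda_{\max}(D^2u(x))\le f(z),\qquad z\in B_1\cap\partial\Lambda .
\end{equation}
Indeed, given $x_j\to z$, let $z_j\in\Lambda$ be nearest to $x_j$ and put $d_j=|x_j-z_j|$. Apply the lemma to $u(z_j+d_j\,\cdot)/(f(z_j)d_j^2)$. The unit ball around $(x_j-z_j)/d_j$ misses the rescaled $\Lambda$, so the convergence is $C^2$ near the limit of these points.

\subsection{The linearized problem}

Let $\mathcal W$ be the class of functions $w$ on $\R^n$ that are even in $x_n$, harmonic in $\R^n_+=\{x_n>0\}$, of class $H^2$ on each upper half-ball, and whose traces from above satisfy
\begin{equation}\label{thin}
\partial_nw\le0,\qquad w\,\partial_nw=0\qquad\text{on }\Pi .
\end{equation}
No sign is imposed on $w$. We shall exploit the sign of $\partial_nw$ through the next lemma.

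\begin{lemma}\label{gap}
Let $v$ be harmonic in $\R^n_+$, of class $H^1$ on half-balls, and homogeneous of degree $s_0\in(1,3/2)$. If $v\ge0$ on $\Pi$ and $\int_{\R^n_+}\nabla v\cdot\nabla(\zeta v)=0$ for all $\zeta\in C_c^\infty(\R^n)$, then $v=0$.
\end{lemma}

\begin{proof}
On the upper half-sphere $\Sp$ put
\[
Q_s(g,h)=\int_{\Sp}(\nabla g\cdot\nabla h-\lambda_sgh),\qquad\lambda_s=s(s+n-2).
\]
In polar coordinates, for compactly supported $h\in H^1$,
\begin{equation}\label{polar}
\int_{\R^n_+}\nabla(r^sg)\cdot\nabla h=\int_0^\infty r^{s+n-3}\,Q_s(g,h(r\,\cdot))\,dr .
\end{equation}
Let $\phi=c_nx_n$ be the $L^2$-normalized first Dirichlet eigenfunction of $\Sp$; its eigenvalue is $\lambda_1$. Let $\mathcal K$ be the convex cone of all $g\in H^1(\Sp)$ with $\int g\phi=0$ and $g\ge0$ on $\partial\Sp$. For $g\in\mathcal K$, Green's formula gives $Q_s(g,\phi)=-c_n\int_{\partial\Sp}g$. Hence for $s>1$
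\[
J_s(g):=\max_{t\in\R}Q_s(g+t\phi,g+t\phi)=Q_s(g,g)+\frac{c_n^2}{\lambda_s-\lambda_1}\Bigl(\int_{\partial\Sp}g\Bigr)^2 .
\]
Let $E(s)$ be the infimum of $J_s$ over $g\in\mathcal K$ with $\norm{g}_{L^2}=1$. By compactness of the Sobolev and trace embeddings, it is attained and is continuous in $s$. We claim that $E>0$ on $(1,3/2)$.

This holds for $s$ near $1$. Otherwise minimizers with $J_s\le0$ would converge, as $s\downarrow1$, to a function $g\in H^1_0(\Sp)$ orthogonal to $\phi$ with $\norm{g}_{L^2}=1$ and $\int|\nabla g|^2\le\lambda_1$. No such function exists.

Suppose next that $E(s)=0$ for some $s\in(1,3/2)$. Let $g$ be a minimizer, and let $\tilde g=g+t\phi\ne0$ attain the maximum defining $J_s(g)$. Then $Q_s(\tilde g,\tilde g)=Q_s(\tilde g,\phi)=0$, and the first variation of $J_s$ gives $Q_s(\tilde g,h)\ge0$ for $h\in\mathcal K$. Therefore $Q_s(\tilde g,h)\ge0$ for every $h$ with nonnegative trace. By \eqref{polar}, the function $V=r^s\tilde g$ satisfies $\int\nabla V\cdot\nabla(h-V)\ge0$ whenever $h\ge0$ on $\Pi$ and $h=V$ outside $B_1$. By (B), $V$ is $C^{1,1/2}$ near the origin. This is impossible for a nonzero function homogeneous of degree $s\in(1,3/2)$, and the claim follows.

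Finally, the hypotheses and \eqref{polar} give $Q_{s_0}(v,\phi)=Q_{s_0}(v,v)=0$. So $J_{s_0}$ vanishes on the component of $v|_{\Sp}$ orthogonal to $\phi$. That component lies in $\mathcal K$ and is thus zero. Then $v$ is a multiple of $\phi$ on $\Sp$, and $Q_{s_0}(v,\phi)=0$ forces $v=0$.
\end{proof}

\begin{lemma}\label{liouville}
\textup{(i)} A sequence in $\mathcal W$ that is bounded in $L^2_{\loc}$ is bounded in $H^2$ on half-balls, and a subsequence converges in $H^1_{\loc}$ to an element of $\mathcal W$.

\textup{(ii)} If $w\in\mathcal W$ and $\norm{w}_r=O(r^{2+\beta})$ as $r\to\infty$, then $r^{-2}\norm{w}_r$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
If $a,b\in H^{1/2}(\Pi)$ and $ab=0$, then $\langle\partial_ia,b\rangle=0$ for $i<n$. To see this, let $a^t=a(\cdot+te_i)$. Then $|(a^t-a)b|\le|a^t-a||b^t-b|$ pointwise, and both factors on the right are $o(t^{1/2})$ in $L^2$.

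Let $w\in\mathcal W$. On $\Pi$ we have $\nabla'w=0$ a.e.\ on $\{w=0\}$, so \eqref{thin} implies $\partial_nw\,\nabla'w=0$ there. We deduce that
\begin{equation}\label{cacc}
\int_{\R^n_+}\nabla v\cdot\nabla(\zeta v)=0\qquad\text{for }v=w,\partial_1w,\dots,\partial_nw\text{ and }\zeta\in C_c^\infty(\R^n).
\end{equation}
Indeed, up to sign the boundary terms in Green's formula are $\int_\Pi\zeta w\,\partial_nw$, then $\langle\partial_i\partial_nw,\zeta\partial_iw\rangle$ for $i<n$, and finally $\sum_{i<n}\langle\partial_i\partial_iw,\zeta\partial_nw\rangle$. All of them vanish. The Caccioppoli inequalities that follow from \eqref{cacc}, together with the compactness of traces, prove (i).

For (ii) assume $w\ne0$. Both $w\,\partial_nw$ and $(x\cdot\nabla w)\partial_nw$ vanish on $\Pi$. So the usual computation for harmonic functions shows that Almgren's frequency $N(r)=r\int_{B_r}|\nabla w|^2/\int_{\partial B_r}w^2$ is nondecreasing, and is constant only for homogeneous $w$. Also $rH'/H=2N$, where $H(r)$ is the mean of $w^2$ over $\partial B_r$. The growth hypothesis gives $N(\infty)\le2+\beta<5/2$.

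By (i), a sequence of the functions $H(r)^{-1/2}w(r\,\cdot)$ with $r\to\infty$ converges to a nonzero $W\in\mathcal W$, homogeneous of degree $N(\infty)$. If $N(\infty)>2$, then \eqref{cacc} and Lemma~\ref{gap} give $\partial_nW=0$. This would make $W$ an entire harmonic function of non-integer degree. Hence $N\le2$, so $r^{-4}H(r)$ is nonincreasing, and (ii) follows by integration.
\end{proof}

\subsection{Distance from one-dimensional solutions}

Let $\mathcal Q$ be the set of polynomials $\frac12(x\cdot e-t)^2$ with $|e|=1$ and $t\in\R$. For a normalized solution put
\[
\delta(r)=r^{-2}\min_{q\in\mathcal Q}\norm{u-q}_r,\qquad0<r\le1 .
\]
By Lemma~\ref{growth}, $\delta\le C$. Clearly
\begin{equation}\label{crude}
\delta(r)\le(\rho/r)^{2+n/2}\,\delta(\rho)\qquad\text{for }r\le\rho .
\end{equation}
By Schauder theory we may fix $F$ with $\Delta F=f-1$ and $|D^iF|\le C|x|^{2+\alpha-i}$ in $B_2$, for $i=0,1,2$.

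A \emph{blow-up sequence} $u_j$ is obtained from a sequence of normalized solutions by the rescalings $u\mapsto r_j^{-2}u(r_j\,\cdot)$, with $r_j\to0$, and by rotations. We write $f_j,\Lambda_j,F_j,\delta_j$ for the rescaled objects. Lemma~\ref{global} applies to $u_j$, and $F_j=O(r_j^\alpha)$ in $C^2_{\loc}$.

\begin{lemma}\label{linear}
Let $u_j$ be a blow-up sequence. Suppose that $\eps_j\to0$, $r_j^\alpha/\eps_j\to0$ and $\delta_j(\rho)\le C\eps_j\rho^\beta$ for $1\le\rho\le1/r_j$. Rotate so that $q_j=\frac12(x_n-t_j)^2$ attains $\delta_j(1)$. Then $t_j\to0$, and a subsequence of $w_j=(u_j-q_j)/\eps_j$ converges in $H^1_{\loc}(\R^n)$ and in $C^2_{\loc}(\R^n\setminus\Pi)$ to some $w\in\mathcal W$ with $\norm{w}_\rho=O(\rho^{2+\beta})$ at infinity. Along this subsequence,
\begin{equation}\label{nodecay}
\liminf_j\delta_j(\sigma)/\eps_j\ge\norm{w}_1=\lim_j\delta_j(1)/\eps_j\qquad\text{for }0<\sigma<1 .
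\end{equation}
\end{lemma}

\begin{proof}
The minimizers at radii $2^i$ and $2^{i+1}$ differ by a quadratic polynomial of size $C\eps_j2^{i(2+\beta)}$ on $B_{2^i}$. Summing over $i$ gives $\norm{w_j}_\rho\le C\rho^{2+\beta}$ for $1\le\rho\le1/r_j$. Since $u_j$ is precompact in $C^1_{\loc}$ and $u_j(0)=0$, we get $t_j\to0$ and $u_j\to x_n^2/2$. Thus compact subsets of $\R^n\setminus\Pi$ eventually miss $\Lambda_j$. We have
\begin{equation}\label{wj}
\Delta w_j=(f_j-1)/\eps_j-g_j,\qquad g_j=f_j\chi_{\Lambda_j}/\eps_j\ge0,
\end{equation}
and the first term tends to zero in $C^\alpha_{\loc}$.

Testing \eqref{wj} with a cutoff bounds $g_j$ in $L^1_{\loc}$. On $\Lambda_j$ we have $w_j=-q_j/\eps_j\le0$, so testing with $\zeta^2w_j$ bounds $w_j$ in $H^1_{\loc}$. For $i<n$ we have $g_j\,\partial_i^2w_j=0$ a.e., so \eqref{I} bounds $\nabla'w_j$ in $H^1_{\loc}$. Lemma~\ref{compact} and Schauder estimates now give the stated convergence. The limit $w$ is superharmonic, harmonic off $\Pi$, and locally $H^2$ up to $\Pi$ on each side.

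The measure $\Delta w$ is supported on $\Pi$, so the odd part of $w$ is an entire harmonic function. By the growth bound it has the form $x_n(b\cdot x'+t)$. Minimality of $q_j$ makes $w_j$ orthogonal in $L^2(B_1)$ to every function $(x_n-t_j)(b\cdot x'+t)$. Hence $w$ is even.

On $\Lambda_j$ we also have $\partial_nw_j=-(x_n-t_j)/\eps_j$. Therefore
\[
\int\zeta w_jg_j=-\frac12\int_{\Lambda_j}\zeta f_j(\partial_nw_j)^2\longrightarrow0,
\]
because $\nabla w_j$ converges in $L^2_{\loc}$ and $|\Lambda_j\cap B_R|\to0$. By \eqref{wj} the left-hand side tends to $\int\nabla w\cdot\nabla(\zeta w)=-2\int_\Pi\zeta w\,\partial_nw$. So $w\in\mathcal W$.

Finally let $\tilde q_j$ attain $\delta_j(\sigma)$. By \eqref{crude} the harmonic polynomials $(\tilde q_j-q_j)/\eps_j$ are bounded. Factoring the difference of squares shows that each of their limits is $x_n$ times an affine function. Being harmonic, such a limit is odd in $x_n$. Since $w$ is even, $\liminf\delta_j(\sigma)/\eps_j\ge\sigma^{-2}\norm{w}_\sigma$. Lemma~\ref{liouville}(ii) now gives \eqref{nodecay}.
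\end{proof}

\begin{lemma}\label{doubling}
For a normalized solution, $\rho^{-\beta}\delta(\rho)\le C(1+r^{-\beta}\delta(r))$ whenever $0<r\le\rho\le1$.
\end{lemma}

\begin{proof}
Otherwise there are normalized solutions and radii $s_j$ such that the maximum of $\rho^{-\beta}\delta(\rho)$ over $[s_j,1]$, divided by $1+s_j^{-\beta}\delta(s_j)$, tends to infinity. Let $r_j$ be a maximum point. Then $r_j\to0$, since $\delta$ is bounded. Form the blow-up sequence and put $\eps_j=\delta_j(1)$ and $\sigma_j=s_j/r_j$. Then
\[
r_j^\alpha/\eps_j\to0,\qquad\delta_j(\rho)\le\eps_j\rho^\beta\ \text{ on }[\sigma_j,1/r_j],\qquad\delta_j(\sigma_j)=o(\eps_j).
\]
It follows that $\limsup\delta_j(\sigma)/\eps_j\le\sigma^\beta$ for all small $\sigma$. This is immediate if $\sigma_j\to0$, and follows from \eqref{crude} if $\sigma_j$ has a positive limit.

If $\eps_j\to0$, this contradicts \eqref{nodecay}. Otherwise the limit $u_0$ of Lemma~\ref{global} satisfies $\delta_0(1)>0$ and $\delta_0(\sigma)\to0$ as $\sigma\to0$, where $\delta_0$ is its distance from $\mathcal Q$. If $u_0$ is a quadratic form, however, $\delta_0$ is constant. If it is not, the convex set $Z\ni0$ has interior points, so $|Z\cap B_\sigma|\ge c\sigma^n$ for $\sigma\le1$. Then $\int_{Z\cap B_\sigma}q^2\ge c\sigma^{n+4}$ for all $q\in\mathcal Q$, and $\delta_0$ is bounded below. Both cases are contradictory.
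\end{proof}

\subsection{The Hessian and curvature bounds}

\begin{proof}[Proof of Proposition~\ref{hess}]
The entries of $D^2(u-F)$ are harmonic in $B_1\setminus\Lambda$. Hence
\[
\Theta=\lambda_{\max}\bigl(D^2(u-F)\bigr)-1
\]
is subharmonic there. It is bounded by Lemma~\ref{growth}, and by \eqref{bdry} its upper limit at $z\in B_1\cap\partial\Lambda$ is at most $C|z|^\alpha$. It suffices to prove that $m(r):=\sup_{B_r\setminus\Lambda}\Theta_+\le Cr^\beta$.

\emph{Step 1: a subharmonic limit.} Suppose that the bound fails. Choose radii $r_j$ that maximize $r^{-\beta}m(r)$ up to a factor $2$ on suitable intervals $[s_j,1]$. This yields a blow-up sequence for which $m_j=m(r_j)$ satisfies
\[
r_j^\beta/m_j\to0,\qquad\sup_{B_1\setminus\Lambda_j}\Theta_j=m_j,\qquad\Theta_j\le2m_j\max(1,|x|)^\beta .
\]
Put $\psi_j=(\Theta_j/m_j-\gamma_j)_+$ off $\Lambda_j$ and $\psi_j=0$ on $\Lambda_j$. If $\gamma_j\to0$ and $R_j\to\infty$ slowly enough, then $\psi_j$ vanishes near $\Lambda_j\cap B_{R_j}$, and so it is subharmonic in $B_{R_j}$. By Caccioppoli's inequality, $\psi_j$ converges weakly in $H^1_{\loc}$ to a subharmonic function $\psi$ with $0\le\psi\le2\max(1,|x|)^\beta$. The mean value inequality $\sup_{B_1}\psi_j\le C\int_{B_2}\psi_j$ shows that $\psi\not\equiv0$. Since $\beta<1$, the Phragm\'en--Lindel\"of principle in half-spaces gives
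\begin{equation}\label{PL}
\text{the trace of $\psi$ does not vanish identically on any hyperplane.}
\end{equation}

\emph{Step 2: the limit $u_0$ of Lemma~\ref{global} belongs to $\mathcal Q$.} We have $\psi=0$ a.e.\ on $Z$, and also wherever $\lambda_{\max}(D^2u_0)<1$ off $Z$. So $\partial_e^2u_0=1$ for some unit vector $e$ at a point of some component $O$ of $\R^n\setminus Z$. Since $D^2u_0\ge0$ has trace one in $O$, the strong maximum principle gives $D^2u_0=e\otimes e$ there. As $u_0$ and $\nabla u_0$ vanish on $\partial O\ne\emptyset$, the function $u_0$ agrees in $O$ with an element of $\mathcal Q$, and $O$ is a half-space. Thus the closed convex set $Z$ contains a hyperplane. If it had interior points it would contain a slab, contrary to \eqref{PL}. Hence $u_0$ is a quadratic form, and $u_0=\frac12(x\cdot e)^2$.

It follows that $\delta_j(1)\to0$ and that $\Theta_j\to0$ off a hyperplane. Since $\psi\not\equiv0$, also $m_j\to0$. By Lemma~\ref{doubling}, Lemma~\ref{linear} applies with $\eps_j=\delta_j(1)+m_j$. In its coordinates $D^2u_j=e_n\otimes e_n+\eps_jD^2w_j$, so
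\[
\Theta_j/\eps_j\to\partial_n^2w\quad\text{locally uniformly off }\Pi .
\]
Let $\tau=\lim m_j/\eps_j\in[0,1]$.

\emph{Step 3: the case $\tau>0$.} Here $(\partial_n^2w)_+=\tau\psi$ off $\Pi$. By Lemma~\ref{liouville}, the functions $w^\rho=\rho^{-2}w(\rho\,\cdot)$, $\rho\ge1$, are bounded in $H^2$ on half-balls. Along a sequence $\rho\to\infty$ they converge in $H^1_{\loc}$ to some $W\in\mathcal W$. The $H^2$ bound and the mean value inequality show that $\psi$ is bounded. The averages of a bounded subharmonic function over large balls tend to its supremum. Hence $\partial_n^2W=\kappa:=\tau\sup\psi>0$ off $\Pi$, and
\[
W=\tfrac\kappa2x_n^2-b(x')|x_n|+a(x'),\qquad\Delta'a=-\kappa,\qquad\Delta'b=0 .
\]
By \eqref{thin}, $b\ge0$, so $b$ is constant. Then $ab=0$ forces $b=0$. Thus $W$ is harmonic in $\R^n$ and $\Delta'W=-\kappa$.

Apply Lemma~\ref{empty} to $\rho^{-2}u_j(\rho\,\cdot)$ with
\[
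P=\rho^{-2}(q_j+F_j)(\rho\,\cdot)+\eps_jW,\qquad\mathcal L=\Delta',\qquad\eta=\kappa\eps_j/2 .
\]
The $H^1(B_1)$ distance from the solution to $P$ is $\eps_j(\norm{w^\rho-W}_{H^1(B_1)}+o(1))$. Taking first $\rho$ and then $j$ large, we obtain $0\notin\Lambda_j$, a contradiction.

\emph{Step 4: the case $\tau=0$.} Now $\norm{w}_1=1$ and $\partial_n^2w\le0$ off $\Pi$. If $\partial_n^2w$ were negative somewhere, it would be negative everywhere off $\Pi$, and $\psi$ would vanish. So $w=a(x')-b|x_n|$, where $a$ is harmonic and, as before, $b\ge0$ is constant. We have $\psi_jg_j=0$. Since $\psi_j$ converges weakly and $w_j$ strongly in $H^1_{\loc}$, equation \eqref{wj} gives $b\psi=0$ on $\Pi$. By \eqref{PL}, $b=0$.

Thus $w=a(x')$ is a nonzero harmonic polynomial of degree at most two. According as its degree is $2$, $1$ or $0$, let $\mathcal L$ be
\[
\tfrac12(\Delta'+\partial_\xi^2),\qquad\Delta'-\frac{\nabla a}{|\nabla a|}\cdot\nabla,\qquad\Delta'-\frac a{|a|}\Bigl(1-\tfrac12(x_n-t_j)\partial_n\Bigr),
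\]
where $\xi\in\Pi$ is a unit vector with $\partial_\xi^2a<0$. In each case $\mathcal Lq_j=0$ and $\mathcal La$ is a negative constant. Lemma~\ref{empty} with $P=q_j+F_j+\eps_ja$ again gives $0\notin\Lambda_j$. This proves the first assertion.

\emph{Step 5: the planar endpoint.} Let $n=2$ and $\alpha>1/2$, and let $\Lambda$ be connected and unbounded. Then $\Lambda$ contains a continuum joining $0$ to each circle $\partial B_t$. By Beurling's projection theorem \cite{Ran}, the harmonic measure $\omega_x$ of $B_1\setminus\Lambda$ satisfies $\omega_x(\{|z|>t\})\le C(|x|/t)^{1/2}$. The maximum principle gives
\[
\Theta(x)\le C\int|z|^\alpha\,d\omega_x(z)\le C|x|^{1/2}\int_0^1t^{\alpha-3/2}\,dt\le C|x|^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curv}]
Since $K\ell\le1$, we may assume $\ell\le1$. Rescale so that $B_\ell$ becomes $B_2$. Then $B_2\setminus\Lambda\subset U$, and $\partial U\cap B_2$ has mean curvature at least $\theta=K\ell/2$. By Proposition~\ref{hess},
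\[
|f-1|\le C\ell^\beta,\qquad D^2u\le(1+C\ell^\beta)I\qquad\text{a.e.\ in }B_2 .
\]
Suppose for a contradiction that $C\ell^\beta\le\eps:=\theta/(1200n)$. Let $d=\dist(\cdot,\R^n\setminus U)$. For $x\in B_1$ this distance is attained in $\Lambda\cap B_2$, so $u\le\frac12(1+\eps)d^2$ on $\overline{B_1}$. Put
\[
\Gamma=(1-4\eps)d+\frac\theta{96}d^2+\eps\Bigl(|x|^2-\frac12\Bigr).
\]
We claim that $u\le\frac12\Gamma_+^2$ in $B_1$. This holds on $\partial B_1$, where
\[
\Gamma-(1+\eps)d=\frac\theta{96}d^2-5\eps d+\frac\eps2\ge\frac\eps2-\frac{600\eps^2}\theta\ge0 .
\]
If the claim fails, $u-\frac12\Gamma_+^2$ has a positive maximum at some $x_0\in B_1\setminus\Lambda$. Since $\Delta u(x_0)>0$, we have $\Gamma(x_0)\ge0$.

Near a point of $\partial U$ closest to $x_0$, write $U=\{y_n>\omega(y')\}$ in orthonormal coordinates with $\omega(0)=0$, $\nabla\omega(0)=0$ and $x_0=d(x_0)e_n$. The $C^2$ function $\bar d=y_n-\omega(y')$ touches $d$ from above at $x_0$, where $|\nabla\bar d|=1$ and $\Delta\bar d\le-\theta$. Define $\bar\Gamma$ by replacing $d$ with $\bar d$. Then $u-\frac12\bar\Gamma^2$ has a local maximum at $x_0$. At that point
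\[
|\nabla\bar\Gamma|^2\le\Bigl(1-2\eps+\frac{\theta d}{48}\Bigr)^2\le1-2\eps+\frac{\theta d}{16},\qquad\Delta\bar\Gamma\le-\frac\theta8,\qquad\bar\Gamma\ge\frac{(d-\eps)_+}2 .
\]
Hence $f(x_0)\le|\nabla\bar\Gamma|^2+\bar\Gamma\Delta\bar\Gamma\le1-2\eps+\eps/16$, which contradicts $f\ge1-\eps$. The claim follows.

Since $\Gamma(0)<0$, we have $u\le0$ near the origin. But $u$ is subharmonic and $u(0)=0$, so $u$ vanishes near the origin. This is impossible because $0\in\partial\Lambda$ and $f>0$.
\end{proof}

\section{Bounds for radiationless sources and their optimality}\label{sec:proofs}

\subsection{Upper bounds}

In the next two proofs we may assume that $p=0$ and $\norm{\varphi}_{C^\alpha}=1$. After multiplying by a unimodular constant we may also assume $a=\varphi(0)\in(0,1]$. Since $u(0)=0$, \eqref{rellich} gives
\begin{equation}\label{lap}
|\Delta u(x)|\le a+C|x|^\alpha\qquad\text{in }\R^n .
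\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $f=\operatorname{Re}(\varphi-k^2u)$ from $\overline\Omega$ to $\R^n$ with $[f]_\alpha\le C$. By \eqref{ext}, $\Omega$ is the complement of $\overline G$ in $B_{r_0}$, and there $\Delta\operatorname{Re}u=f\chi_\Omega$. Put $R=c_0a^{1/\alpha}$ with $c_0$ small. By \eqref{lap}, the function $(aR^2)^{-1}\operatorname{Re}u(R\,\cdot)$ is a normalized solution with $A=1$ and $\Lambda=R^{-1}\overline G$. This set is connected and unbounded, and the origin is now a $(KR,\ell/R)$-point. Proposition~\ref{curv} gives $K\ell\le C(\ell/R)^\beta$, which is \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{admthm}]
Otherwise there are configurations with $a_jK_j^\alpha\to\infty$, and hence $K_j\to\infty$. By \eqref{lap}, the functions $v_j=a_j^{-1}K_j^2\operatorname{Re}u_j(\cdot/K_j)$ satisfy $|\Delta v_j|\le1+|x|^\alpha$ for large $j$. In the cylinder $T=\{|x'|<1,\ |x_n|<1\}$, the region below the rescaled graph is connected and meets the rescaled $G$, so $v_j$ vanishes there. In particular $v_j=0$ on the lower half of $T$, and the polynomials of Lemma~\ref{growth}(i) are bounded. Thus $v_j\to v$ in $C^1(T)$. By \eqref{adm},
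\[
\Delta v=1\ \text{ in }O=\{|x'|^2<x_n<1\},\qquad v=0\ \text{ in }T\setminus O .
\]
So $v$ is smooth up to the paraboloid, where $D^2v=\nu\otimes\nu$ with $\nu$ the unit normal.

Put $r=|x-e_n/4|$ and $\eta=r-x_n+1/4$. The paraboloid is $\{\eta=1/2\}$, and
\[
|\nabla\eta|^2=2\eta/r=-2\partial_n\eta,\qquad\Delta\eta=(n-1)/r .
\]
On the paraboloid, the harmonic function $\partial_nv$ therefore vanishes and has gradient $\nu_n\nu=-\frac12\nabla\eta$. The function $h=\frac12\int_\eta^{1/2}(2t)^{-(n-1)/2}dt$ is harmonic off the ray $\{\eta=0\}$ and has the same Cauchy data. Hence $\partial_nv=h$ on the connected set $O\setminus\{\eta=0\}$. But $|\nabla h|\to\infty$ as $x$ approaches the focus $e_n/4\in O$ along the axis from below, whereas $v$ is smooth in $O$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $u\in H^2(\R^n)$ vanishes outside $\Omega$, then $(\Delta+k^2)u$ is a radiationless source. We give two constructions, one for each value of $\beta_*$. Write $\theta=K\ell$.

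\emph{A small bump.} Fix $N$ and $W\in C_c^\infty(B_N)$ with $W=|x'|^2$ on $B_1$ and $|\partial_nW|\le1/2$. Fix $\zeta\in C_c^\infty(B_{2N})$ equal to $1$ on $B_N$. Put
\[
a=\min(1,\ell^\alpha/\theta),\qquad R=a^{1/\alpha}\in[\ell,1],\qquad\varrho(x)=x_n-\theta\ell\,W(x/\ell).
\]
Take a fixed smooth bounded convex domain that agrees with $\R^n_+$ in $B_{2N}$, and replace it there by $\{\varrho>0\}$. Call the result $\Omega$. In $B_\ell$ its boundary is $x_n=K|x'|^2$, with principal curvatures at least $2K(1+4\theta^2)^{-3/2}\ge K$. Let $u=\frac a2\varrho_+^2\,\zeta(x/R)$. In $\Omega$,
\[
u=\tfrac a2x_n^2\,\zeta(x/R)+a\theta\ell^2\bigl(\tfrac\theta2W(y)^2-y_nW(y)\bigr),\qquad y=x/\ell .
\]
Hence $\norm{u}_{C^{2,\alpha}(\overline\Omega)}\le C(aR^{-\alpha}+a\theta\ell^{-\alpha})\le C$, while $\varphi(0)=a$. This settles the case $\beta_*=\alpha$. With $\theta=1$ and $W=|x'|^2$ on $B_{2\sqrt M}$, the same formulas give an admissible $K$-curvature point with $\varphi(0)=K^{-\alpha}$.

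\emph{A nearly cusped domain.} The use of the cardioid as an invisible shape is taken from \cite{SS}. Let $n=2$. For $0<t\le1/2$ let $\Omega_t$ be the image of the unit disc under $z\mapsto z+tz^2$. It contains $B_{1/2}$ and is smooth for $t<1/2$. Changing variables gives the classical identity
\[
\int_{\Omega_t}h=\pi(1+2t^2)h(0)+\pi t\,\partial_1h(0)
\]
for $h$ harmonic near $\overline{\Omega_t}$. Fix a radial $\zeta\in C_c^\infty(B_{1/4})$ with integral one, and put $g_t=\pi(1+2t^2)\zeta-\pi t\,\partial_1\zeta$. The Newtonian potential $u_t$ with $\Delta u_t=\chi_{\Omega_t}-g_t$ vanishes outside $\Omega_t$. It is bounded in $C^1$ uniformly in $t$.

At distance $r$ from its cusp, the cardioid $\partial\Omega_{1/2}$ has curvature $3/\sqrt{8r}$. Put $R=\min(1,\ell/(4\theta^2))$ and $\ell_0=\ell/R\le1$. Within distance $\ell_0$ of a boundary point with $r=2\ell_0$, the curvature is at least $3/\sqrt{24\ell_0}>\frac12\ell_0^{-1/2}$. So for $t$ close to $1/2$ there is $p_t\in\partial\Omega_t$ such that $\partial\Omega_t\cap B(p_t,\ell_0)$ has curvature at least $\frac12\ell_0^{-1/2}$. Take
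\[
\Omega=R\,\Omega_t,\qquad p=Rp_t,\qquad u=R^{2+\alpha}u_t(\cdot/R).
\]
In $B(p,\ell)$ the curvature is at least $\ell_0^{1/2}/(2\ell)\ge K$. Moreover $\norm{\varphi}_{C^\alpha}\le C$ and $\varphi(p)=R^\alpha\ge c\min(1,\ell^\alpha\theta^{-2\alpha})$.

For $n\ge3$, before scaling, multiply $u_t$ by a cutoff in the remaining variables $y\in\R^{n-2}$ that equals $1$ for $|y|\le1$ and vanishes for $|y|\ge2$. As the domain use $\Omega_t\times\{|y|<3\}$ with its edges rounded. This settles the case $\beta_*=1/2$.
\end{proof}

\section{Non-scattering waves and transmission eigenfunctions}\label{sec:medium}

Let $V\in C^\alpha(\overline\Omega)$ be the contrast of a medium occupying $\Omega$. An entire solution $w$ of $(\Delta+k^2)w=0$ is \emph{non-scattering} if
\begin{equation}\label{medium}
(\Delta+k^2)v=-k^2\chi_\Omega V(w+v)
\end{equation}
has an outgoing solution $v$ with zero far-field pattern. A solution $w\in L^2(\Omega)$ of the Helmholtz equation in $\Omega$ is a \emph{transmission eigenfunction} if \eqref{medium} has a solution $v\in H^2_0(\Omega)$, extended by zero. The next result does not need the uniform well-posedness assumed in \cite{BL}.

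\begin{corollary}
Let $w\in C^\alpha(\overline\Omega)$ be a non-scattering wave or a transmission eigenfunction. If $\Omega$, $p$ and $\beta$ are as in Theorem~\ref{main}, then
\[
|V(p)w(p)|\le C\,\ell^\alpha(K\ell)^{-\alpha/\beta}\norm{w}_{C^\alpha(\overline\Omega)} .
\]
If $p$ is as in Theorem~\ref{admthm}, then $|V(p)w(p)|\le CK^{-\alpha}\norm{w}_{C^\alpha(\overline\Omega)}$. The constants depend in addition only on a bound for $\norm{V}_{C^\alpha(\overline\Omega)}$.
\end{corollary}

\begin{proof}
In both cases $v$ is supported in a ball of radius $D$. Such functions satisfy $\tau\norm{e^{\tau x_1}v}_{L^2}\le C_D\norm{e^{\tau x_1}\Delta v}_{L^2}$ for all $\tau>0$ \cite{Hor}. With $\tau$ large, \eqref{medium} gives $\norm{v}_{L^2}\le C\norm{w}_{L^\infty(\Omega)}$. Elliptic regularity improves this to $\norm{v}_{C^1}\le C\norm{w}_{L^\infty(\Omega)}$. Now apply Theorem~\ref{main} or~\ref{admthm} to $\varphi=-k^2V(w+v)$, and note that $v(p)=0$.
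\end{proof}

\section{An application to the inverse source problem}\label{sec:inverse}

A single far-field pattern constrains the location of the strongly curved parts of a source.

\begin{corollary}
Let $\Omega,\Omega'\subset B_D$ be nonempty open sets such that $\Omega$ is the interior of its closure and $\R^n\setminus\overline{\Omega\cup\Omega'}$ is connected. Suppose that $\chi_\Omega\varphi$ and $\chi_{\Omega'}\varphi'$ have the same far-field pattern, where $\norm{\varphi}_{C^\alpha(\overline\Omega)}\le1$ and $\norm{\varphi'}_{L^\infty}\le1$. If $p$ is a $(K,\ell)$-point of $\Omega$ with $|\varphi(p)|\ge a_0>0$, and $\beta$ is as in Theorem~\ref{main}, then
\[
\dist(p,\Omega')\le C(n,\alpha,\beta,k,D,a_0)\,\ell\,(K\ell)^{-1/\beta}.
\]
For $\ell=1/K$ the distance is at most $C/K$.
\end{corollary}

\begin{proof}
The difference $u$ of the two fields vanishes on the closure of $\R^n\setminus\overline{\Omega\cup\Omega'}$, and $\norm{u}_{C^1}+\norm{\Delta u}_{L^\infty}\le C$. We may assume that $\dist(p,\Omega')>0$. Put $R=c_0\dist(p,\Omega')$ with $c_0$ small. Then the real part of $u(p+R\,\cdot)/(\varphi(p)R^2)$ is a normalized solution with $A=C/a_0$. Proposition~\ref{curv} gives $K\ell\le C(\ell/R)^\beta$.
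\end{proof}

\end{document}
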